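\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cube}{\overline{\square}}
\newcommand{\MW}{\underline{M}W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}[1]{\langle #1\rangle}

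\begin{document}
\title{Suslin complexes with modulus and the truncated de Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a perfect field of odd characteristic, Koizumi and Miyazaki identified $W_n\Omega^q$ with the sheafified $0$-th Suslin homology of a modulus presheaf $W_n^+\otimes\Gm^{+\otimes q}$.
We determine the whole Suslin complex of this presheaf over any field of positive characteristic.
On smooth affine schemes, and more generally on affine normal crossing modulus pairs, it is quasi-isomorphic to a shift of the truncated de Rham-Witt complex, with no sheafification.
In particular, it computes crystalline cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The motivic complex $\Z(q)$ is a shift of the Suslin complex of $\Gm^{\wedge q}$.
Its top cohomology over a field is Milnor $K$-theory \cite{SV}.
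Koizumi and Miyazaki \cite{KM} found a counterpart of this fact for de Rham-Witt forms.
They work with presheaves on $\Q$-modulus pairs over a field $k$ of characteristic $p$, and put
\[
\Gm^+=\varinjlim_{\eps>0}\Z_{\rm tr}(\PP^1,\eps[0]+\eps[\infty])/\Z,\qquad
\widehat{\W}_m^+=\varinjlim_{\eps>0}\Z_{\rm tr}(\PP^1,\eps[0]+(m+\eps)[\infty]).
\]
Dividing $\widehat{\W}^+_{p^{n-1}}\otimes\Z_{(p)}$ by the images of the idempotents $\ell^{-1}V_\ell F_\ell$, for primes $\ell\neq p$, gives a presheaf $W_n^+$.
Their main theorem is an isomorphism
\[
a_{\rm Nis}h_0(W_n^+\otimes\Gm^{+\otimes q})\simeq W_n\Omega^q\qquad(k\text{ perfect},\ p\geq3).
\]

The functor $h_0$ is the lowest homology of a complex.
Let $\cube=(\PP^1,[\infty])$.
The \emph{Suslin complex} $C_*G(\X)$ of a modulus presheaf $G$ is the complex of the cubical group $r\mapsto G(\X\otimes\cube^{\otimes r})$.
We denote its homology by $h_iG(\X)$, and identify a smooth scheme $X$ with the pair $(X,\emptyset)$.
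The aim of this paper is to compute this complex for $G=W_n^+\otimes\Gm^{+\otimes q}$.

\begin{introtheorem}[Theorem \ref{thm:homology}]\label{intro:1}
Let $k$ be any field of characteristic $p>0$, and let $X$ be a smooth affine $k$-scheme.
For $n\geq1$ and $i,q\geq0$, there is an isomorphism
\[
h_i(W_n^+\otimes\Gm^{+\otimes q})(X)\simeq W_n\Omega^{q-i}(X)
\]
compatible with transfers.
\end{introtheorem}

For $i=0$, this removes the sheafification and both hypotheses on $k$ from the theorem of \cite{KM}.
The higher groups are obtained from the $0$-th ones by multiplying with the powers of one class $\sigma\in h_1(W_n^+\otimes\Gm^+)(\F_p)$, represented by the curve
\[
x^{p^n}+x^{-p^n}=s,\qquad y=x^{p^2-1}.
\]
The same formula holds for big de Rham-Witt forms (Corollary \ref{cor:big}).

Next we identify the complex itself, and we allow a modulus on $X$.
For a normal crossing pair $(X,D)$, let $\MW_n\Omega^q(X,D)$ be the group of forms on $X\setminus|D|$ with poles bounded by $D$ (Definition \ref{def:MW}).
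For $n=1$ it consists of the sections of $\Omega^q(\log|D|)(\lceil D\rceil-|D|)$.

\begin{introtheorem}[Theorems \ref{thm:homology} and \ref{thm:complex}]\label{intro:2}
Let $k$ and $X$ be as above, and let $D$ be an effective $\Q$-divisor on $X$ whose support has strict normal crossings over $k$.
Then we have
\begin{align*}
h_i(W_n^+\otimes\Gm^{+\otimes q})(X,D)&\simeq\MW_n\Omega^{q-i}(X,D),\\
C_*(W_n^+\otimes\Gm^{+\otimes q})(X,D)&\simeq\bigl(\tau^{\leq q}\MW_n\Omega^\bullet(X,p^nD)\bigr)[q],
\end{align*}
the latter through a zigzag of quasi-isomorphisms.
Both are compatible with modulus correspondences.
\end{introtheorem}

Thus a single Suslin complex contains the de Rham-Witt complex together with its differential, up to quasi-isomorphism.
This has the following consequence.

\begin{introtheorem}[Corollary \ref{cor:crys}]
Let $X$ be smooth over a perfect field $k$ of characteristic $p>0$.
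For $q\geq\min(j,\dim X)$ we have
\[
H^j_{\rm Zar}\bigl(X,C_*(W_n^+\otimes\Gm^{+\otimes q})[-q]\bigr)\simeq H^j_{\rm crys}(X/W_n(k)).
\]
\end{introtheorem}

The argument has three steps.
First we show by explicit homotopies that a homology class on $\Y\times\Gm$ has a Laurent expansion with exponents in $\Z[1/p]$, and that the modulus bounds the exponents.
Second, we combine this with the Frobenius of $\F_p$ to see that, on products of projective lines, the higher homology is pro-zero as $n$ varies.
Cubes are such products, so the Suslin complex at a fixed level $n$ can be replaced by a complex of differential forms, which we compute.
Third, we prove that Suslin homology commutes with \'etale base change.

Besides \cite{KM}, presentations of $\Omega^q$ by sheafified $0$-th Suslin homology are given by R\"ulling-Sugiyama-Yamazaki \cite{RSY}, Koizumi \cite{Koi1}, and Hiranouchi-Sugiyama \cite{HS}.
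Higher Suslin homology with modulus was computed for relative curves by R\"ulling-Yamazaki \cite{RY}; this corresponds to $q=0$.
R\"ulling \cite{Rul} and Krishna-Park \cite{KP} describe de Rham-Witt forms by additive higher Chow groups in the Milnor range.
Theorem \ref{intro:1} has the shape of Hesselholt's formula ${\rm TR}^n_*(A)=W_n\Omega^*_A[\sigma_n]$ \cite{Hes}, and Theorem \ref{intro:2} resembles the graded pieces of the filtration of Bhatt-Morrow-Scholze \cite{BMS2}.
We use neither topological Hochschild homology nor higher Chow groups, and we do not construct comparison maps to them.

In \S\ref{sec:prelim} we collect facts on growth conditions and de Rham-Witt forms.
In \S\ref{sec:suslin} we describe the Suslin complex in terms of these growth conditions.
The three steps above occupy \S\ref{sec:laurent}, \S\ref{sec:lines} and \S\ref{sec:etale}.
In \S\ref{sec:main} we deduce the main theorems.

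\subsection*{Notations and conventions}
\begin{itemize}
\item We follow \cite{KM} for $\Q$-modulus pairs $\Y=(Y,D)$. We always take $Y$ normal, and write $Y^\circ=Y\setminus|D|$, $\Y^{(m)}=(Y,mD)$ and $\cube_c=(\PP^1,c[\infty])$.
Presheaves on proper pairs are extended to all pairs by $\tau_!$. This functor preserves colimits and representable presheaves.
\item The complex of a cubical group is taken modulo degenerate elements, with $\partial=\sum_j(-1)^{j-1}(|_{s_j=1}-|_{s_j=0})$. This is an exact functor.
\item The letter $\ell$ denotes a prime different from $p$.
\item De Rham-Witt forms are absolute, $W_0\Omega=0$, and $\dlog y=[y]^{-1}d[y]$.
\item For $a$ in a valued field, we put $\|a\|=\max(1,|a|)$ and $\ab a=\max(|a|,|a|^{-1})$. For a compact interval $J\subset\mathbb{R}$, we put $|a|_J=\max_{w\in J}|a|^w$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Growth conditions}

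Let $\Y=(Y,D)$ be a $\Q$-modulus pair.
A \emph{point} $z$ of $\Y$ is a point of $Y^\circ$, with values in an algebraically closed field with a non-archimedean absolute value, which extends to a point of $Y$ over the valuation ring.
If $D=r\cdot{\rm div}(f)$ near the center of $z$, we put $\|z\|=|f(z)|^{-r}\geq1$.
For a scheme $Z$ over $Y^\circ$, an inequality \emph{holds on $Z$} if it holds at every point of $Z$ lying over a point $z$ of $\Y$.

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item Let $\mathcal{T}$ be a proper pair. A prime correspondence $Z\subset Y^\circ\times T^\circ$ is admissible if and only if $\|z'\|\leq\|z\|$ holds on $Z$, where $z'$ is the image in $\mathcal{T}$.
\item A closed subscheme of $Y^\circ\times\A^N$ is finite over $Y^\circ$ if and only if the coordinates are bounded on it by a power of $\|z\|$.
\item Let $a_j\in\mathcal{O}(Y^\circ)$ and $\theta\in\Q_{>0}$. The roots of $T^N+\sum_j a_jT^{N-j}$ are bounded by $\|z\|^\theta$ if and only if $|a_j|\leq\|z\|^{j\theta}$ for all $j$, if and only if ${\rm div}(a_j)+j\theta D\geq0$ for all non-zero $a_j$.
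\end{enumerate}
\end{lemma}

\begin{proof}
Points lift to normalizations, and effectivity of a divisor on a normal scheme is tested by discrete valuations.
This gives (1) and, with the Newton polygon, (3).
In (2), boundedness implies finiteness by the valuative criterion.
Conversely, over each member of a finite affine cover of $Y$, the coordinates satisfy monic equations whose coefficients have poles of finite order along $D$.
\end{proof}

\subsection{De Rham-Witt forms}

Let $A$ be a smooth $\F_p$-algebra.
We use the following known facts, valid for every $p$.

\smallskip\noindent
(W1) If $A\to B$ is \'etale, then so is $W_n(A)\to W_n(B)$.
We have $W_n\Omega^q_B=W_n(B)\otimes_{W_n(A)}W_n\Omega^q_A$, and $W_n(B\otimes_AA')=W_n(B)\otimes_{W_n(A)}W_n(A')$ for any $A$-algebra $A'$.
See \cite[I.1.14]{Ill} and \cite[Theorem 10.4]{BMS1}.

\smallskip\noindent
(W2) The complex $W\Omega_A$ is $p$-torsion-free, the kernel of $W\Omega_A\to W_n\Omega_A$ is $V^nW\Omega_A+dV^nW\Omega_A$, and $d^{-1}(p^nW\Omega_A)=F^nW\Omega_A$.
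Moreover, $F^n$ induces an isomorphism $W_n\Omega^q_A\simeq H^q(W_n\Omega^\bullet_A)$.
See \cite[I.3]{Ill}, \cite[II.1, III.1.4]{IR}, or \cite[\S\S2, 4]{BLM}.
Consequently the sequence of Illusie-Raynaud
\begin{equation}\label{eq:IR}
0\to W\Omega_A^{q-1}\xrightarrow{(F^n,-F^nd)}W\Omega_A^{q-1}\oplus W\Omega_A^q\xrightarrow{dV^n+V^n}W\Omega_A^q\to W_n\Omega_A^q\to0
\end{equation}
is exact.
Indeed, applying $F^n$ to $dV^n\alpha+V^n\beta=0$ gives $d\alpha=-p^n\beta$, so $\alpha=F^n\gamma$ and $\beta=-F^nd\gamma$.

\smallskip\noindent
(W3) For $w=a/p^u\in\Z[1/p]$ in lowest terms, put
\begin{equation}\label{eq:PhiPsi}
\Phi_w\beta=V^u([t]^a\beta),\qquad
\Psi_w\beta=\begin{cases}d\Phi_w\beta&(u>0),\\ \dlog t\cdot\Phi_w\beta&(u=0).\end{cases}
\end{equation}
Every element of $W_n\Omega^q_{A[t^{\pm1}]}$ is uniquely a finite sum $\sum_{u<n}(\Phi_w\beta_w+\Psi_w\beta'_w)$ with $\beta_w\in W_{n-u}\Omega^q_A$ and $\beta'_w\in W_{n-u}\Omega_A^{q-1}$.
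It comes from $A[t]$ if and only if all $w$ which occur are $\geq0$ and $\beta'_0=0$.
For $A[t]$ this is \cite[Theorem B]{HM2}, and \cite{Cos} for $p=2$; the Laurent case follows by inverting $[t]$.

We call $w$ the \emph{$t$-weight}.
Products add weights, $d$ preserves them, and $F$, $V$ multiply them by $p$, $p^{-1}$.
For $p\nmid m$, the substitution $t\mapsto t^m$ is injective and multiplies weights by $m$.
For several variables the weights define a multigrading.

\smallskip\noindent
(W4) The sheaves $W_n\Omega^q$ on smooth $\F_p$-schemes have transfers.
These commute with restriction, $F$, $V$, $d$, and satisfy the projection formula \cite{CR}, \cite[Theorem B.2.1]{KSY}, \cite[Lemma 7.7]{RS}.
Restriction to a dense open subset is injective \cite[I.3.9]{Ill}.

\section{Suslin complexes}\label{sec:suslin}

The definitions below make sense over any field of characteristic $p$, but until \S\ref{sec:main} the base field is $\F_p$.
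For $c\in\Q_{>0}$, let $n=n(c)$ be the least integer $n\geq0$ with $p^nc>1$.

\subsection{Chains of bounded growth}

Let $x,y_1,\dots,y_q$ be the coordinates of $\Gm\times\Gm^q$.

\begin{definition}
A \emph{chain} of degree $r$ on $\Y$ is an element of
\[
\Cor(Y^\circ\times\A^r,\Gm\times\Gm^q)\otimes\Z_{(p)}
\]
on whose support $|x|\leq\|z\|^\theta$ holds for some rational $0<\theta<1$.
Here $z$ runs over the points of $\Y\otimes\cube_c^{\otimes r}$.
We write $S^c_q(\Y)$ for the resulting complex.
The correspondences
\[
\iota_j\colon y_j\mapsto1,\qquad e_\ell\colon x\mapsto\ell^{-1}\textstyle\sum_{\zeta^\ell=1}(\zeta x)
\]
act on it as commuting idempotents.
Let $C^c_q(\Y)$ be the quotient by their images, and put $H^c_{i,q}(\Y)=H_iC^c_q(\Y)$.
\end{definition}

This quotient is a filtered colimit of direct summands.
So $H^c_{i,q}$ is the corresponding quotient of $H_iS^c_q$.
In particular, every class is represented by a \emph{closed chain}, by which we mean a chain whose boundary is zero in $S^c_q$.

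\begin{lemma}\label{lem:translate}
For $c=p^{1-n}$ we have $C_*(W_n^+\otimes\Gm^{+\otimes q})(\Y)=C^c_q(\Y^{(c)})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:growth} (1), the modulus condition on the left says that
\[
\|x\|^{1/c}(\ab x\ab{y_1}\cdots\ab{y_q})^\eps\leq\|z\|
\]
for some $\eps>0$, where $z$ is a point of $\Y\otimes\cube^{\otimes r}$.
By Lemma \ref{lem:growth} (2), this is equivalent to $|x|\leq\|z\|^{c\theta}$ for some $\theta<1$.
Finally, $e_\ell=\ell^{-1}V_\ell F_\ell$.
\end{proof}

We need two variants.
Allowing $x\in\A^1$ gives complexes $\overline S{}^c_q$ and $\overline C{}^c_q$.
Cycles with $x=0$ vanish in $\overline C{}^c_q$, being fixed by $e_\ell$.
Next, for an interval $I\subset\mathbb{R}$, we define $C^c_q(\Y;I)$ and $H^c_{i,q}(\Y;I)$ by adding a factor $\Gm$ with coordinate $t$ to the source and requiring
\begin{equation}\label{eq:bound}
|x|\leq\|z\|^\theta|t|_J\quad\text{for some }\theta<1\text{ and some compact interval }J\subset I.
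\end{equation}
For rational $a,b>0$ we have $C^c_q(\Y;(-a,b))=C^c_q(\Y\otimes(\PP^1,a[0]+b[\infty]))$.

The product of two chains is defined by multiplying the coordinates $x$ and concatenating the $y_j$ and the cube coordinates.
It descends to $C$ and adds the moduli.
We write $[u]\alpha$ for the result of multiplying $x$ by $u$, and $\{u\}\alpha$ for the result of inserting $u$ as a new first coordinate $y_1$.
Taking all $p$-th roots of $x$ gives $V\colon C_q^{pc}(\Y^{(p)})\to C_q^c(\Y)$.

\subsection{Basic homotopies}

A correspondence depending on a parameter $s\in\A^1$ gives a chain homotopy, provided that it multiplies the bound for $|x|$ by at most $\|s\|^{c'}$ with $c'<c$.
We often replace a coordinate by the roots $T$ of $(1-s)P_0+sP_1$.
If $P_0$ and $P_1$ are monic of the same degree with the same invertible constant term, these roots form a finite correspondence to $\Gm$.
We denote this homotopy by $P_0\sim P_1$.

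The first two assertions below come from \cite[\S6.2]{KM}.

\begin{lemma}\label{lem:units}
The following assertions hold in $H^c_{*,*}$.
\begin{enumerate}
\item For monomials $u,v$ in $x,t$ we have $\{uv\}\alpha=\{u\}\alpha+\{v\}\alpha$. Replacing $y_j$ by $y_j^N$ is multiplication by $N$.
\item For odd $N$, replacing $y_j$ by its $N$-th roots is the identity.
\item The map $d\alpha=\{x\}\alpha$ is well defined.
\end{enumerate}
The homotopies in (1) and (2) do not change $x$ or $t$, and use only the relations $\iota_j=0$.
\end{lemma}

\begin{proof}
For (1) use $(T-u)(T-v)\sim(T-uv)(T-1)$.
For (2) use $T^N-y_j\sim(T-y_j)(T-1)^{N-1}$.
For (3), note that $\ell\{x\}\alpha=\{x^\ell\}\alpha$ by (1), and that $\{x^\ell\}$ commutes with $e_\ell$.
\end{proof}

\begin{lemma}\label{lem:normalize}
\begin{enumerate}
\item Let $\alpha$ be a closed chain satisfying \eqref{eq:bound}, and let $w\in J\cap\Q$.
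Its class in $H^c_{i,q}(\Y;J)$ is represented by a closed chain on which $\ab{x/t^w}\leq\|z\|^\theta|t|_{J-w}$.
\item The map $C^c_q(\Y)\to\overline C{}^c_q(\Y)$ is a quasi-isomorphism. Both complexes are acyclic if $c>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $L>1/c$ divisible by $p$, by some $\ell$, and by the denominator of $w$.
Put $g=t^{wL}$, $\tau=|t|^w$ and $M=\max(|x|,\tau)$.
Let $\Lambda$ replace $x$ by the roots of $T^L-xT^{L-1}+g$.
These satisfy $|T|\leq M$ and $\tau^L\leq|T|^{L-1}M$, hence $\ab{T/t^w}\leq M/\tau$.
So $\Lambda\alpha$ has the required bound.
Now consider
\[
(T-x)(T^{2L-1}-x^{L-1}g)\sim(T^L-xT^{L-1}+g)(T^L+x^L).
\]
On both sides the coefficient of $T^{2L-j}$ is bounded by $M^j$, and the two coefficients agree for $j<L$.
Thus $|T|\leq M\|s\|^{1/L}$ along the homotopy.
The second factor on each side is a polynomial in $T^{\ell'}$ for some prime $\ell'\neq p$, so it contributes a chain fixed by $e_{\ell'}$.
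Hence $\alpha$ and $\Lambda\alpha$ have the same class.

(2) Taking $g=1$ gives a chain map $\Lambda\colon\overline S\to S$, which preserves classes in $H(C)$ by the same argument.
It also preserves classes in $H(\overline C)$, by the homotopy $T^L-xT^{L-1}+s$.
This proves surjectivity.
A class in the kernel is represented by a closed chain $\alpha$ with $\alpha=\partial\gamma$ in $\overline S$; to see this, apply finitely many of the projectors $1-e_\ell$ and $1-\iota_j$.
Then $\Lambda\alpha=\partial\Lambda\gamma$, so the class is zero.
If $c>1$, then $x\mapsto sx$ contracts $\overline C$.
\end{proof}

The next lemma is a variant of the computations in \cite{RY} and \cite[\S5]{KM}.

\begin{lemma}\label{lem:q0}
We have $H^c_{i,0}(\Y)=0$ for $i>0$.
Taking the trace of $[x]$ embeds $H^c_{0,0}(\Y)$ into $W_n(\mathcal{O}(Y^\circ))$, and this is a ring isomorphism if $D=\emptyset$.
In particular, every $H^c_{i,q}(\Y)$ is a $W_n(\mathcal{O}(Y))$-module.
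\end{lemma}

\begin{proof}
A prime correspondence to $\A^1$ is defined by a monic polynomial.
Put $v=1/x$.
By Lemma \ref{lem:growth} (3), the chains with $x\in\A^1$, modulo those with $x=0$, form the cubical group $G\otimes\Z_{(p)}$, where $G$ consists of the quotients $P/P'$ of polynomials $1+\sum a_jv^j$ with $|a_j|\leq\|z\|^{j\theta}$.

Put $m=\lfloor1/c\rfloor$.
The coefficient $a_j$ has degree $<jc$ in each cube coordinate, so it does not depend on them if $j\leq m$.
Hence the image of $G$ modulo $v^{m+1}$ is a constant cubical subgroup of $\W_m(\mathcal{O}(Y^\circ))$.
It is the whole group if $D=\emptyset$.

The kernel is an extended cubical group.
So each of its homology classes is represented by an element $f=P/P'$ all of whose faces equal $1$ \cite[\S1]{Lev}.
Since $(m+1)c>1$, the function $(P'+s(P-P'))/P'$ belongs to the kernel, and its boundary is $f$.
Thus the kernel is acyclic.

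It remains to divide by the $e_\ell$, which is exact and turns $\W_m$ into $W_n$.
Over an algebraically closed field the resulting map is $\sum n_j(x_j)\mapsto\sum n_j[x_j]$, so it is multiplicative and is the trace of $[x]$ \cite[\S5.3]{KM}.
\end{proof}

\subsection{Forms attached to chains}

For a finite correspondence $\alpha$ from a smooth scheme $U$ to $\A^1\times\Gm^q$, we put, following \cite[\S6.4]{KM},
\[
\eta(\alpha)=\alpha^*([x]\dlog y_1\cdots\dlog y_q)\in W\Omega^q(U).
\]
We write $\eta_N(\alpha)$ for its image in $W_N\Omega^q(U)$.
By (W4), $\eta$ is multiplicative, commutes with $V$ and $d$, and takes $\{t\}$ to $\dlog t$.
It kills the images of $\iota_j$ and $e_\ell$.

\begin{lemma}\label{lem:weights}
Let $U$ be smooth, affine and connected, and let $\alpha$ be a prime correspondence with source $U\times\Gm$.
Suppose that $|x|\leq|t|_J$ at all places of the function field of $\alpha$ above the divisors $t=0$ and $t=\infty$.
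Then all $t$-weights of $\eta(\alpha)$ lie in $J$.
\end{lemma}

\begin{proof}
Let $a/m>\max J$ with $m>0$ and $p\nmid m$.
Let $\alpha'$ be $[t]^{-a}$ times the pullback of $\alpha$ along $t\mapsto t^m$.
For a component of $\alpha'$, let $Z$ be the normalization of $U\times(\PP^1\setminus\{0\})$ in its function field.
Then $x$ vanishes along the divisors of $Z$ above $t=\infty$.
Since $[\varpi]\dlog\varpi=d[\varpi]$ for a uniformizer $\varpi$, the form $[x]\dlog y_1\cdots\dlog y_q$ is regular at their generic points.

Fix $N$.
After shrinking $U$, which is allowed by (W4), the scheme $Z$ is smooth and the form lies in $W_N\Omega^q(Z)$.
Its trace is then regular at $t=\infty$.
So the weights of $\eta_N(\alpha')$ are $\leq0$, and those of $\eta_N(\alpha)$ are $\leq a/m$.
Such fractions $a/m$ approach $\max J$.
The lower bound follows by $t\mapsto t^{-1}$.
\end{proof}

For a chain of degree one, the form $\eta_n$ has $s$-weights in $[0,c)\cap p^{1-n}\Z=\{0\}$, so it does not depend on $s$.
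We obtain a $W_n(\mathcal{O}(Y))$-linear map
\[
\eta_n\colon H^c_{0,q}(\Y)\to W_n\Omega^q(Y^\circ).
\]

\section{Laurent expansion}\label{sec:laurent}

\subsection{Statement}

Let $I$ be an open interval and $w=a/p^u\in I$.
The formulas \eqref{eq:PhiPsi}, with $\{t\}$ in place of $\dlog t$, define maps
\[
\Phi_w\colon H^{p^uc}_{i,q}(\Y^{(p^u)})\to H^c_{i,q}(\Y;I),\qquad
\Psi_w\colon H^{p^uc}_{i,q-1}(\Y^{(p^u)})\to H^c_{i,q}(\Y;I).
\]
On cycles, $\Phi_w$ is the flat pullback along $(x,t)\mapsto x'=x^{p^u}t^{-a}$.

\begin{theorem}\label{thm:laurent}
For $q\geq1$, the images of $\Phi_w$ and $\Psi_w$, for $w\in I\cap\Z[1/p]$, generate $H^c_{i,q}(\Y;I)$.
\end{theorem}

Note that $\{\chi\}\Phi_w\beta$ lies in the sum of the images of $\Phi_w$ and $\Psi_w$ for every monomial $\chi$ in $x,t$.
Indeed, $\{x'\}\Phi_w\beta=\Phi_wd\beta$.
The monomials $x',x$ (if $u>0$) or $x',t$ (if $u=0$) generate a subgroup of index prime to $p$, so Lemma \ref{lem:units} (1) applies.

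We first treat short intervals.

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:vanish}
Let $J$ be a compact interval.
Let $a$ and $m>0$ be coprime integers with $|mw-a|<c$ for all $w\in J$.
Then $H^c_{i,q}(\Y;J)=0$, unless $m$ is a power of $p$ and $a/m\in J$.
\end{lemma}

\begin{proof}
The trace $W_n(k')\to W_n(\F_p)$ is surjective for every finite field $k'$.
By the projection formula, our group therefore injects into the corresponding group $H$ over $\overline\F_p$.

For $\kappa,\lambda\in\overline\F{}_p^\times$, let $g(\kappa,\lambda)$ be the operator $\alpha(t)\mapsto[\kappa]\alpha(\lambda t)$ on $H$.
If $(\kappa,\lambda)$ varies in a finite correspondence from $\A^1$, the bound \eqref{eq:bound} is multiplied by at most $|\kappa||\lambda|_J$.

First take $(\kappa,\lambda)=(T^{-a},T^m)$ along $(T-\mu)(T-\mu')\sim(T-\mu\mu')(T-1)$.
Here $\ab T\leq\|s\|$, so by our hypothesis this is a chain homotopy.
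It shows that $\mu\mapsto g(\mu^{-a},\mu^m)-1$ is a homomorphism from $\overline\F{}_p^\times$ to the $\Z_{(p)}$-module ${\rm End}(H)$.
Hence
\begin{equation}\label{eq:trivial}
g(\mu^{-a},\mu^m)=1\qquad(\mu\in\overline\F{}_p^\times).
\end{equation}
If some $\ell$ divides $m$, take $\mu$ of order $\ell$.
Then the unit $[\mu^{-a}]-1$ of $W_n(\overline\F_p)$ kills $H$.

Suppose that $a/m\notin J$.
Replacing $t$ by $t^{-1}$ if necessary, we can choose $N>0$ with $N(mw-a)\geq1$ on $J$.
Take $(\kappa,\lambda)=(T^{-Na-1},T^{Nm})$ along $T^L+sT+1=0$.
Then $|\kappa||\lambda|_J\leq\|T\|^{Nc}\leq\|s\|^{Nc/(L-1)}$, so this is a chain homotopy for large $L$.
By \eqref{eq:trivial}, its value at $s=0$ or $s=1$ is the scalar $\sum[T]^{-1}$, the sum being over the roots.
This scalar is congruent to $-s$ modulo $p$.
The difference of the two values is therefore a unit which kills $H$.
\end{proof}

\subsection{Cancellation}

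The following is a form of Voevodsky's cancellation theorem \cite{Voe} with control on the growth; see \cite{MS} for a version for reciprocity sheaves.
Its homotopy is adapted from the one which proves anti-commutativity in \cite[\S6.2]{KM}.

\begin{lemma}\label{lem:cancel}
Let $q\geq1$, $\theta>0$ and $\eps>0$, and let $K$ be a compact interval with $0\in K\subset[-\delta,\delta]$.
Let $\alpha$ be a finite correspondence from $Y^\circ\times\Gm\times\A^r$ to $\Gm\times\Gm^q$ with degenerate boundary, on which $\ab x\leq\|z\|^\theta|t|_K$.
Then
\[
\alpha=\beta+\{t\}\beta'+\partial\gamma
\]
modulo degenerate cycles and cycles with $y_1=1$.
Here $\beta,\beta'$ are independent of $t$, have degenerate boundary, and satisfy $\ab x\leq\|z\|^{\theta+\eps}$.
The correspondence $\gamma$ has one more cube coordinate $s$ and satisfies
\[
\ab x\leq\|z\|^{\theta+\eps}\|s\|^{\delta+\eps}|t|_K\ab t^\eps.
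\]
\end{lemma}

\begin{proof}
Write $y=y_1$.
By Lemmas \ref{lem:growth} (2) and \ref{lem:units} (2), we may assume $\ab y\leq(\|z\|\ab t)^{\eps'}$, where $\eps'\leq1/2$ is as small as we like.
Introduce new variables $t_0\in\Gm$ and $s\in\A^1$, and intersect $\alpha\times\Gm\times\A^1$ with the divisor
\[
(1-s)(t-t_0)(t-y)+s(t-1)(t-t_0y)=0.
\]
This equation is monic in $t$.
Up to a unit, it is unchanged when $t,t_0,y$ are all inverted.
Hence on the intersection we have
\[
\|t^{\pm1}\|\leq\|s\|\,\|t_0^{\pm1}\|\ab y,\qquad\text{and so}\qquad\ab y\leq(\|z\|\|s\|\ab{t_0})^{2\eps'}.
\]
By Lemma \ref{lem:growth} (2), the intersection is finite over the space with coordinates $(z,t_0,s)$.
In particular it is a proper intersection, also on every face, and its formation commutes with faces \cite[\S\S2.3, 2.4]{Ful}.
Moreover $|t|_K\leq|t_0|_K(\|s\|\ab y)^\delta$.

Push the intersection forward by forgetting $t$ and replacing $y$ by $t_0y/t$.
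Regarding $t_0$ as the new variable $t$, we get a correspondence with the bound required of $\gamma$.

At $s=0$ there are two terms.
The locus $t=t_0$ gives $\alpha$.
The locus $t=y$ gives $\{t_0\}\beta_1$, where $\beta_1$ is obtained from $\alpha\cap\{t=y\}$ by forgetting $t$ and $y$.
On this locus $\ab t\leq\|z\|^{2\eps'}$, so $\beta_1$ has the required bound.

At $s=1$, the locus $t=t_0y$ gives a cycle with $y_1=1$.
The locus $t=1$ gives $\alpha|_{t=1}$ with $y$ replaced by $t_0y$.
The homotopy of Lemma \ref{lem:units} (1) turns the latter into $\alpha|_{t=1}+\{t_0\}\beta_2$, where $\beta_2$ is $\alpha|_{t=1}$ with $y$ forgotten.
Take $\beta=\alpha|_{t=1}$ and $\beta'=\beta_2-\beta_1$.
\end{proof}

A monomial change of the variables $(x,t)$ moves this result from the weight $0$ to any weight in $\Z[1/p]$.

\begin{lemma}\label{lem:short}
Let $w=a/m$ be in lowest terms, with $m$ a power of $p$.
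Let $\alpha$ be a closed chain satisfying \eqref{eq:bound}, with $q\geq1$, $w\in J$ and $m(J-w)\subset[-\delta,\delta]$.
Assume that $0<4m\delta<1$, and that $\nu=(1-2m\delta)^{-1}$ satisfies $\nu^2\theta<1$ and $\nu^2\delta<c$.
Let $J'$ be an open interval containing $w+\nu^2(J-w)$.
Then in $H^c_{i,q}(\Y;J')$ we have
\[
\alpha=\Phi_w\beta+\{\chi\}\Phi_w\beta'
\]
for a monomial $\chi$ in $x,t$ and closed chains $\beta,\beta'$ of $S_*^{mc}(\Y^{(m)})$.
\end{lemma}

\begin{proof}
Choose integers $b,b'$ with $ab+mb'=1$ and $0\leq b<m$.
Then
\[
x'=x^mt^{-a},\qquad t'=x^bt^{b'}
\]
are coordinates on $\Gm^2$, and $t=t'^mx'^{-b}$.
For every compact interval $K'\subset[-2\delta,2\delta]$, the quantities $|t|_{K'}$ and $|t'^m|_{K'}$ differ by a factor of at most $\ab{x'}^{2m\delta}$.
Thus we may exchange them in an upper bound for $\ab{x'}$, at the cost of raising the bound to the power $\nu$.

Put $K=m(J-w)$.
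By Lemma \ref{lem:normalize} (1) we may assume $\ab{x'}\leq\|z\|^{m\theta}|t|_K$.
Hence
\[
\ab{x'}\leq\|z\|^{\nu m\theta}|t'^m|_{\nu K}.
\]
So $\ab t$, and with it every coordinate, is bounded by a power of $\|z\|\ab{t'}$.
By Lemma \ref{lem:growth} (2), the cycle $\alpha$ is also a finite correspondence with $t'$ in the source and $x'$ in the target.
Faces and degenerate cycles mean the same in both coordinate systems.

Apply Lemma \ref{lem:cancel} in the coordinates $(x',t')$.
Put $K'=\nu K+[-\eps,\eps]$, which lies in $[-2\delta,2\delta]$ for small $\eps$.
Exchanging $t'^m$ and $t$ again, we find that
\[
\ab{x'}\leq\bigl(\|z\|^{\nu m\theta+\eps}\|s\|^{\nu m\delta+\eps}|t|_{K'}\bigr)^\nu
\]
holds on $\gamma$.
As before, $\gamma$ is a finite correspondence in the coordinates $(x,t)$.
Since $|x|=|x'|^{1/m}|t|^w$, it is a chain of $C^c_q(\Y;J')$ for small $\eps$.
Likewise $\beta,\beta'$ are chains of $S_*^{mc}(\Y^{(m)})$.
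In the coordinates $(x,t)$, the cycle $\beta+\{t'\}\beta'$ is $\Phi_w\beta+\{t'\}\Phi_w\beta'$.
\end{proof}

\subsection{Subdivision}

\begin{proof}[Proof of Theorem \ref{thm:laurent}]
Let $\alpha$ be a closed chain with $|x|\leq\|z\|^\theta|t|_{I_0}$, where $I_0\subset I$ is compact of length $\lambda>0$.
Let $\pi$ be the map $t\mapsto t^\ell$.
For $0\leq j<\ell$ put
\[
\alpha_j=\pi_*([t]^{-j}\alpha),\qquad J_j=(I_0-j)/\ell.
\]
Then $\alpha_j$ satisfies \eqref{eq:bound} with the same $\theta$ and with $J=J_j$.
We have
\[
\frac1\ell\sum_j[t]^j\pi^*\alpha_j=\frac1\ell\sum_{\zeta^\ell=1}\sum_j[\zeta]^{-j}\alpha(\zeta t)=\alpha+e_\ell\sum_{\zeta\neq1}\alpha(\zeta t).
\]
So it suffices to treat each $[t]^j\pi^*\alpha_j$, for one prime $\ell$ of our choice.

Fix an integer $Q>2/c$.
Put $\delta=Q\lambda/\ell$ and $\nu_0=(1-2Q\delta)^{-1}$.
For large $\ell$ we have
\[
4Q\delta<1,\qquad\nu_0^2\theta<1,\qquad\nu_0^2\delta<c/2,\qquad w+\nu_0^2(I_0-w)\subset I\quad(w\in I_0).
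\]
Dirichlet's approximation theorem, applied to one point of $J_j$, gives coprime $a,m$ with $1\leq m\leq Q$ and $|mw-a|\leq1/Q+\delta<c$ on $J_j$.
By Lemma \ref{lem:vanish}, either the class of $\alpha_j$ is zero, or $m$ is a power of $p$ and $w=a/m$ lies in $J_j$.

In the second case Lemma \ref{lem:short} applies with $J'=(I-j)/\ell$.
The operator $[t]^j\pi^*$ maps $H^c_{i,q}(\Y;J')$ to $H^c_{i,q}(\Y;I)$.
It takes $\Phi_w\beta+\{\chi\}\Phi_w\beta'$ to $\Phi_{\ell w+j}\beta+\{\pi^*\chi\}\Phi_{\ell w+j}\beta'$, and $\ell w+j\in I_0$.
We conclude by the observation following Theorem \ref{thm:laurent}.
\end{proof}

\section{Products of projective lines}\label{sec:lines}

We call a pair \emph{elementary} if it is a tensor product of pairs $\cube_b$ and $(\PP^1,a[0]+b[\infty])$ with $a,b\in\Q_{>0}$.
For such $\Y$, let $\fil W_N\Omega^q(\Y)\subset W_N\Omega^q(Y^\circ)$ consist of the forms whose weights in the respective variables lie in $[0,b)$ and $(-a,b)$.
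By (W3) this is a finite group.
We put $\fil W\Omega^q(\Y)=\varprojlim_N\fil W_N\Omega^q(\Y)$.
By Lemma \ref{lem:weights}, $\eta$ maps chains of degree $r$ into $\fil W\Omega^q(\Y\otimes\cube_c^{\otimes r})$.

\subsection{Degree zero and pro-vanishing}

\begin{proposition}\label{prop:pro}
Let $\Y$ be elementary, $c\in\Q_{>0}$ and $q\geq0$.
\begin{enumerate}
\item The map $\eta_n\colon H^c_{0,q}(\Y)\to\fil W_n\Omega^q(\Y)$ is bijective.
\item For each $i>0$ there is $c'<c$ such that $H^{c'}_{i,q}(\Y)\to H^c_{i,q}(\Y)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
For $q=0$, assertion (2) and the injectivity in (1) hold by Lemma \ref{lem:q0}.
For the rest we use induction on the number of factors.

\smallskip\noindent
\emph{The point.}
Let $\Y=\Spec\F_p$; by Lemma \ref{lem:q0} we may assume $q\geq1$.
We adapt the classical fact that Frobenius acts by $p^q$ in weight $q$.
Take $N\geq\max(n,1)$ with $p^N\geq i$, and put $c'=c/p^N$.
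Let $\alpha$ be a closed chain of degree $i\geq0$ in $S^{c'}_q$.
The substitution
\[
s_j\mapsto(1-s)s_j+ss_j^{p^N}\qquad(1\leq j\leq i)
\]
preserves faces.
It turns $\alpha$ into a chain of $S^c_q$, since $ic'\leq c$.
Hence $\alpha$ is homologous to $\alpha\circ\varphi^N$, where $\varphi$ is the absolute Frobenius.

Now $\varphi$ commutes with finite correspondences over $\F_p$, as one sees at a geometric generic point.
So $\alpha\circ\varphi^N$ is obtained by raising $x$ and all $y_j$ to the power $p^N$.
By Lemma \ref{lem:units} (1) its class is divisible by $p^{qN}$, and so it is zero by Lemma \ref{lem:q0}.
This proves (2).
It also proves (1), because chains of degree $0$ do not depend on $c$.

\smallskip\noindent
\emph{A factor $(\PP^1,a[0]+b[\infty])$.}
The map $\eta$ commutes with $\Phi_w$ and $\Psi_w$.
So (1) follows from Theorem \ref{thm:laurent}, the uniqueness in (W3), and the induction hypothesis for the pairs $\Y^{(p^u)}$.
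For (2), by Theorem \ref{thm:laurent} it suffices to choose $c'$ such that
\[
H^{p^uc'}_{i,q'}(\Y^{(p^u)})\to H^{p^uc}_{i,q'}(\Y^{(p^u)})
\]
vanishes for $q'\in\{q-1,q\}$ and all $u$.
This is possible by induction, since the target is zero once $p^uc>1$.

\smallskip\noindent
\emph{A factor $\cube_b$.}
We claim that $H^c_{i,q}(\Y\otimes\cube_b)\to H^c_{i,q}(\Y;(-b,b))$ is injective.
Take a large $L\equiv1\bmod p^n$.
The roots of $T^L-tT^{L-1}+1$ form a correspondence from $\A^1$ to $\Gm$ with $\ab T\leq\|t\|$.
Pullback along it gives a map in the opposite direction.
The roots of $T^L-tT^{L-1}+s$ satisfy $\|T\|\leq\|t\|\|s\|^{1/L}$.
This homotopy shows that the composite is $\alpha\mapsto\alpha+(L-1)\alpha|_{t=0}=\alpha$.

The claim and the previous case give (2) and the injectivity in (1).
By Lemma \ref{lem:normalize} (2), the forms $[t]$ and $d[t]$ come from classes on $\cube_{1+\eps}$ for every $\eps>0$.
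Applying products, $V$ and $d$ to these and to classes on the pairs $\Y^{(p^u)}$, we obtain all forms of weights in $[0,b)$, by (W3).
\end{proof}

\subsection{Periodicity}

Assume $c\leq1$, so that $p^{-n}<c\leq p^{1-n}$.

\begin{definition}
Let $\sigma\in C^c_1(\Spec\F_p)$ be the chain of degree one given by $x^{p^n}+x^{-p^n}=s$ and $y=x^{p^2-1}$.
\end{definition}

It is a chain because $|x|\leq\|s\|^{1/p^n}$.
For $s=0,1$ we have $x\in\F_{p^2}$ and hence $y=1$.
So $\sigma$ defines a class in $H^c_{1,1}(\Spec\F_p)$.

Let $\xi\in W(\F_p[s])$ be $p^2-1$ times the image under $\eta$ of the curve $x+x^{-1}=s$.
Then
\begin{equation}\label{eq:sigma}
\eta(\sigma)=dV^n\xi.
\end{equation}
The weights of $\xi$ lie in $[0,1]$, and $\xi\equiv-s$ modulo $V$.
In particular, $\kappa=\xi(1)-\xi(0)$ is a unit of $\Z_p$.

\begin{theorem}\label{thm:period}
For $\Y$ elementary and $i\geq1$, multiplication by $\sigma$ is an isomorphism $H^c_{i-1,q-1}(\Y)\to H^c_{i,q}(\Y)$.
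\end{theorem}

Here groups with a negative index are zero.

\begin{proof}
Let $E^q$ and $E^q_N$ be the complexes of the cubical groups $\fil W\Omega^q(\Y\otimes\cube_c^{\otimes\bullet})$ and $\fil W_N\Omega^q(\Y\otimes\cube_c^{\otimes\bullet})$.
We first show that
\begin{equation}\label{eq:CE}
\eta\colon C^c_q(\Y)\to E^q
\end{equation}
is a quasi-isomorphism.

For $c'\leq c$, consider the double complex formed by the degree zero parts of $C_q(\Y\otimes\cube_c^{\otimes r}\otimes\cube_{c'}^{\otimes r'})$.
For fixed $r'$, its homology in the direction $r$ is computed by $C^c_q(\Y\otimes\cube_{c'}^{\otimes r'})$.
The homotopy $s'\mapsto ss'$, applied to each factor $\cube_{c'}$ in turn, shows that this homology is constant in $r'$.
Hence $C^c_q(\Y)$ maps quasi-isomorphically to the total complex.

The homology in the direction $r'$ is $H^{c'}_{r',q}(\Y\otimes\cube_c^{\otimes r})$ modulo degenerate elements.
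By Proposition \ref{prop:pro}, it is pro-zero as $c'\to0$ for $r'>0$, and it gives $E^q_{n(c')}$ for $r'=0$.
Thus $H^c_{i,q}(\Y)\to\{H_i(E^q_N)\}_N$ is an isomorphism of pro-groups.
As the terms of $E^q_N$ are finite, we have $\varprojlim H_i(E^q_N)=H_i(E^q)$.
This proves the claim on \eqref{eq:CE}.

Let $E'^q$ be the complex of $\fil W\Omega^q(\Y^{(p^n)}\otimes\cube_{p^nc}^{\otimes\bullet})$.
The maps in \eqref{eq:IR} are homogeneous for the weights, so they give an exact sequence of complexes
\[
0\to E^{q-1}\to E'^{q-1}\oplus E'^q\to E^q\to E^q_n\to0.
\]
Since $c\leq p^{1-n}$, the complex $E^q_n$ is concentrated in degree $0$.
Since $p^nc>1$, multiplication by $\xi(s)$ in a new cube coordinate is defined on $E'$.
It is a null-homotopy of $\kappa$, so $E'^{q-1}$ and $E'^q$ are acyclic.
We obtain a connecting isomorphism $H_i(E^q)\to H_{i-1}(E^{q-1})$ for $i\geq1$.

If $\omega\in E^{q-1}$ and $\partial\omega=0$, then $\xi(s)\cdot(F^n\omega,-F^nd\omega)$ has boundary $\kappa(F^n\omega,-F^nd\omega)$.
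Its image in $E^q$ is
\[
d(V^n\xi\cdot\omega)-V^n\xi\cdot d\omega=dV^n\xi\cdot\omega.
\]
So multiplication by $dV^n\xi$ is $\kappa$ times the inverse of the connecting isomorphism.
We conclude by \eqref{eq:sigma}, \eqref{eq:CE} and the multiplicativity of $\eta$.
\end{proof}

\begin{corollary}\label{cor:toric}
Let $\Y$ be a tensor product of pairs $(\A^1,\emptyset)$, $(\Gm,\emptyset)$ and $(\A^1,a[0])$.
Let $\fil W_n\Omega^q(\Y)\subset W_n\Omega^q(Y^\circ)$ be defined by requiring weights $>-a$ for the factors of the last kind.
Then Proposition \ref{prop:pro} (1) and Theorem \ref{thm:period} hold for $\Y$.
\end{corollary}

\begin{proof}
Compactify each factor, and give the added points the multiplicity $b$.
By Lemma \ref{lem:growth} (3), $C^c_q(\Y)$ is the colimit of the complexes of these elementary pairs as $b\to\infty$.
\end{proof}

\section{Localization and \'etale base change}\label{sec:etale}

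In this section $\X=(\Spec A,D)$, where $A$ is a normal domain of finite type over $\F_p$.
We allow $X^\circ$ to be singular.
A chain is then a cycle whose components are finite and surjective over $X^\circ\times\A^r$ and satisfy the same bound as before.
Faces, products, pullbacks along dominant maps, and pushforwards along finite surjections are computed over the generic point of $X$.
They preserve integrality of the coordinates and the bounds.
Lemmas \ref{lem:units}--\ref{lem:q0} remain valid with the same proofs.

Fix $c,i,q$.
For a normal domain $B$ of finite type containing $A$, we abbreviate $H(B)=H^c_{i,q}(\Spec B,D|_B)$.

\begin{proposition}\label{prop:local}
For $0\neq f\in A$, we have $H(A)[1/[f]]\simeq H(A_f)$.
\end{proposition}

\begin{proof}
We use the complexes with $x\in\A^1$.
Let $\X_f=(\Spec A_f,D|_{A_f})$, and let $S'\subset\overline S{}^c_q(\X_f)$ be the union of the subcomplexes $[f]^{-N}\overline S{}^c_q(\X)$.
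By Lemma \ref{lem:growth} (3), on any chain for $\X_f$ the function $f^Nx$ is integral over $X^\circ\times\A^r$ and satisfies the bound for $\X$ when $N$ is large.
Hence $S'$ is spanned by the prime chains on which all $y_j^{\pm1}$ are integral over $X^\circ\times\A^r$.
We must show that $\overline S{}^c_q(\X_f)/S'$ becomes acyclic after dividing by the idempotents.

We begin with a universal homotopy, in which $f$ is a variable.
Consider
\[
g\colon\A^1\times\Gm^q\to\A^{2q+1},\qquad(f,y_j)\mapsto(f,fy_j,f/y_j).
\]
The identity
\[
[f]^2\dlog y=[f/y]\,d[fy]-[f]\,d[f]
\]
shows that $[f]^{2q}\dlog y_1\cdots\dlog y_q$ is a pullback along $g$.
By Corollary \ref{cor:toric}, there are a chain $\Delta$ of degree $0$ on $\A^{2q+1}$ and a chain $\Gamma$ of degree $1$ on $\A^1\times\Gm^q$ such that
\[
\partial\Gamma=[f]^{2q}\{y_1\}\cdots\{y_q\}-g^*\Delta\qquad\text{in }\overline C{}^c_q.
\]
A chain on $\A^1\times\Gm^q$ acts on cycles over $\X_f$.
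It replaces $(x,y)$ by the points $(\tilde xx,\tilde y)$, where $(\tilde x,\tilde y)$ runs over its fiber at $(f,y)$.
By Lemma \ref{lem:growth} (3), there are $c'<c$ and $M$ such that, on all chains occurring in the above relation,
\[
|\tilde x|\leq\|s\|^{c'}\textstyle\prod_j\ab{y_j}^M\qquad\text{whenever }|f|\leq1.
\]

Now let $\alpha$ be a chain on $\X_f$ with $\partial\alpha\in S'$.
The homotopy of Lemma \ref{lem:units} (2) preserves $S'$.
After taking roots of the $y_j$, we may therefore assume that all $fy_j^{\pm1}$ are integral over $X^\circ\times\A^r$, and that $\ab{y_j}\leq\|z\|^\eps$ over the points of $\X_f\otimes\cube_c^{\otimes r}$.
For small $\eps$, the cycles $\Gamma\alpha$, $\Gamma\partial\alpha$ and $(g^*\Delta)\alpha$ are then chains on $\X_f$.

The chain $\Gamma\partial\alpha$ lies in $S'$, because on $\Gamma$ the $\tilde y_j^{\pm1}$ are integral over $\F_p[f,y^{\pm1},s]$.
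The chain $(g^*\Delta)\alpha$ lies in $S'$, because on $g^*\Delta$ they are integral over $\F_p[f,fy^{\pm1}]$.
Modulo the idempotents we have
\[
[f]^{2q}\alpha=(g^*\Delta)\alpha+\partial\Gamma\alpha+\Gamma\partial\alpha.
\]
Since $[f]$ is invertible on $\overline S{}^c_q(\X_f)/S'$, the class of $\alpha$ vanishes.
\end{proof}

\begin{proposition}\label{prop:etale}
Let $A$ be smooth, and let $B$ be a domain which is \'etale over $A$.
Then $W_n(B)\otimes_{W_n(A)}H(A)\to H(B)$ is bijective.
\end{proposition}

\begin{proof}
Let $B'$ be the normalization of $A$ in the fraction field of $B$, and let $\pi\colon\Spec B'\to\Spec A$ be the resulting finite map.
By Proposition \ref{prop:local} the assertion is local on $\Spec B$.
So by Zariski's main theorem we may assume $B=B'_f$.

The ring $B\otimes_AB'$ is \'etale over $B'$, hence normal, and multiplication splits off a factor $B$.
By (W1), the corresponding idempotent can be written as $\sum_jb_j\otimes b'_j$ with $b_j\in W_n(B)$ and $b'_j\in W_n(B')$.
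Let $p_1,p_2$ be the projections from $\Spec(B\otimes_AB')$.
Base change and the projection formula for cycles give
\begin{equation}\label{eq:dual}
\sum_jb_j\cdot\pi_*(b'_j\alpha)|_B=p_{1*}\Bigl(\bigl(\textstyle\sum_jb_j\otimes b'_j\bigr)\cdot p_2^*\alpha\Bigr)=\alpha|_B\qquad(\alpha\in H(B')).
\end{equation}
Since $H(B)=H(B')[1/[f]]$, this proves surjectivity.

Let $\sum_h\beta_h\otimes\alpha_h$ lie in the kernel.
After multiplying by a power of $[f]$, we may assume that $\beta_h\in W_n(B')$ and that $\alpha=\sum_h\beta_h\pi^*\alpha_h$ vanishes in $H(B')$.
Then
\[
0=\sum_jb_j\otimes\pi_*(b'_j\alpha)=\sum_h\Bigl(\sum_jb_j\pi_*(b'_j\beta_h)\Bigr)\otimes\alpha_h=\sum_h\beta_h\otimes\alpha_h.
\]
The last equality is \eqref{eq:dual} for $i=q=0$ and $D=\emptyset$.
\end{proof}

\section{Motivic construction of the truncated de Rham-Witt complex}\label{sec:main}

From now on $k$ is an arbitrary field of characteristic $p$.

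\subsection{Forms with modulus}

A \emph{normal crossing pair} is a pair $(X,D)$ which admits, Zariski locally, an \'etale map $(t_1,\dots,t_d)$ to $\A^d_k$ with $D=\sum_{j\leq h}r_j\,{\rm div}(t_j)$ and $r_j\in\Q_{>0}$.

\begin{definition}\label{def:MW}
On such a chart, take the forms over $k[t_1^{\pm1},\dots,t_h^{\pm1},t_{h+1},\dots,t_d]$ whose $t_j$-weights are $>-r_j$ for all $j\leq h$.
Let $\fil W_n\Omega^q(X,D)\subset W_n\Omega^q(X^\circ)$ consist of the forms which lie locally in the $W_n\mathcal{O}_X$-module generated by these.
We put
\[
\MW_n\Omega^q(X,D)=\fil W_n\Omega^q(X,p^{1-n}D).
\]
\end{definition}

The proof of Theorem \ref{thm:homology} shows that this does not depend on the charts and is stable under $d$.
For $q=0$ it is the Brylinski-Kato filtration.
Sheaves of this kind have been studied by Kelly-Miyazaki \cite{KeM}, Koizumi \cite{Koi2}, Shiho \cite{Shi} and Krishna-Majumder \cite{KrM}; we only use the description above.

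We reduce statements over $k$ to $\F_p$ as follows.
The field $k$ is the filtered union of its smooth $\F_p$-subalgebras $R$.
An affine normal crossing pair over $k$ has a model over every large $R$, and these models are normal crossing pairs over $\F_p$.
Chains descend to the models, together with their bounds, by Lemma \ref{lem:growth} (3).
So the complexes $C^c_q$ over $k$ are the colimits of those of the models.
The same holds for forms and, by (W1) and (W3), for $\fil$.
Finite correspondences descend as well.
This defines $\eta$ and the transfers on forms also when $k$ is imperfect.

\subsection{Comparison}

\begin{theorem}\label{thm:homology}
Let $\X$ be an affine normal crossing pair over $k$, let $0<c\leq1$ and $n=n(c)$.
Then the maps
\[
H^c_{i,q}(\X)\xleftarrow{\ \sigma^i\ }H^c_{0,q-i}(\X)\xrightarrow{\ \eta_n\ }\fil W_n\Omega^{q-i}(\X)
\]
are bijective and compatible with modulus correspondences.
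In particular,
\[
h_i(W_n^+\otimes\Gm^{+\otimes q})(\X)\simeq\MW_n\Omega^{q-i}(\X).
\]
\end{theorem}

\begin{proof}
We may assume that $k=\F_p$ and that $X$ is connected.
Both maps are $W_n(\mathcal{O}(X))$-linear.
If $X$ admits a chart, then by Proposition \ref{prop:etale} and (W1) they arise by flat base change from the maps for $(\A^d,\sum r_j\,{\rm div}(t_j))$.
These are bijective by Corollary \ref{cor:toric}.
In particular $\fil W_n\Omega^*$ is the image of $\eta_n$, so it is independent of the chart and stable under $d$.
The general case follows from Proposition \ref{prop:local}, by covering $X$ with principal open subsets admitting charts.

Compatibility with correspondences holds since $\eta$ is defined by transfers and $\sigma$ comes from the base field.
For the last assertion take $c=p^{1-n}$ and use Lemma \ref{lem:translate}.
\end{proof}

We now construct the map of complexes.
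For $\X=(X,D)$ as above, let
\[
P^\bullet_r(\X)\subset\MW_n\Omega^\bullet(X\times\A^r,p^nD\times\A^r)
\]
be the subcomplex of forms whose weights in $s_1,\dots,s_r$ are $<p$.
These form a cubical complex.
It is functorial for modulus correspondences in $\X$, since by (W3) and (W4) these preserve the $s_j$-weights.

For an element $\alpha$ of degree $r$ of the Suslin complex, put
\[
\rho(\alpha)=\alpha^*([x]^{p^n}\dlog y_1\cdots\dlog y_q)=F^n\eta_{2n}(\alpha)\in W_n\Omega^q(X^\circ\times\A^r).
\]
The first expression is $\eta_n$ of the cycle obtained by $x\mapsto x^{p^n}$, so its poles are bounded by $p^nD$.
The second expression shows that $d\rho(\alpha)=0$, as $dF^n=p^nF^nd$.
With Lemma \ref{lem:weights}, it also shows that the $s_j$-weights are $<p^n\cdot p^{1-n}=p$.
Thus $\rho(\alpha)$ lies in $\tau^{\leq q}P^\bullet_r(\X)$.

\begin{theorem}\label{thm:complex}
For an affine normal crossing pair $\X=(X,D)$ over $k$, the maps
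\[
C_*(W_n^+\otimes\Gm^{+\otimes q})(\X)\xrightarrow{\rho}\Tot\bigl(\tau^{\leq q}P^\bullet_*(\X)\bigr)[q]\hookleftarrow\bigl(\tau^{\leq q}\MW_n\Omega^\bullet(X,p^nD)\bigr)[q]
\]
are quasi-isomorphisms.
\end{theorem}

\begin{proof}
We may assume $k=\F_p$.
Let $W_n(\mathcal{O}(X))$ act on $P$ through the $n$-th power of the Frobenius.
Then $d$ is linear, and so is the map induced by $\rho$ on homology.
The relative Frobenius of an \'etale map is an isomorphism, so by (W1) the formation of $P$ commutes with \'etale base change for this action.
By Propositions \ref{prop:local} and \ref{prop:etale}, we may assume $\X=(\A^d,\sum r_j\,{\rm div}(t_j))$.

Now $P^\bullet_r$ is a sum of homogeneous parts of $W_n\Omega^\bullet(X^\circ\times\A^r)$.
By (W3), the part of $s_j$-weight $w$ is, up to shift, the cone of an identity map if $w\notin\Z$, and the cone of multiplication by $w$ if $w\in\Z_{>0}$.
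It is therefore acyclic for $0<w<p$.
So $P_0^\bullet\to P_r^\bullet$ is a quasi-isomorphism for each $r$, and hence so is the right-hand map.

By Theorem \ref{thm:homology}, a class of degree $i$ on the left is uniquely $\sigma^i\alpha$, with $\alpha$ of degree $0$.
Put $\omega=F^n\eta_{2n}(\alpha)$ and $\omega_j=d\xi(s_1)\cdots d\xi(s_j)\,\omega$.
By \eqref{eq:sigma} and $F^ndV^n=d$, we have $\rho(\sigma^i\alpha)=\omega_i$.
For $1\leq j\leq i$, the element $\xi(s_1)d\xi(s_2)\cdots d\xi(s_j)\,\omega$ of $\tau^{\leq q}P^\bullet_j$ has de Rham differential $\omega_j$ and cubical boundary $\kappa\omega_{j-1}$.
Hence $\omega_i$ is homologous to $\pm\kappa^i\omega$.

Up to a unit, $H_i(\rho)$ is thus the map
\[
F^n\colon\MW_n\Omega^{q-i}(X,D)\to H^{q-i}\bigl(\MW_n\Omega^\bullet(X,p^nD)\bigr).
\]
It is bijective, because the isomorphism in (W2) multiplies all weights by $p^n$.
\end{proof}

\subsection{Applications}

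\begin{corollary}\label{cor:crys}
Let $k$ be perfect and $X$ smooth over $k$.
If $q\geq\min(j,\dim X)$, then
\[
H^j_{\rm Zar}\bigl(X,C_*(W_n^+\otimes\Gm^{+\otimes q})[-q]\bigr)\simeq H^j_{\rm crys}(X/W_n(k)).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:complex}, the left-hand side is $H^j(X,\tau^{\leq q}W_n\Omega^\bullet_X)=H^j(X,W_n\Omega^\bullet_X)$.
This is crystalline cohomology by \cite[II.1.4]{Ill}.
\end{proof}

For $m\geq1$, let $\W_m^+=\varinjlim_\eps\Z_{\rm tr}(\PP^1,(m+\eps)[\infty])/\Z$ as in \cite[\S5.2]{KM}.

\begin{corollary}\label{cor:big}
For a smooth affine $k$-scheme $X$, we have
\[
h_i(\W_m^+\otimes\Gm^{+\otimes q})(X)\simeq\W_m\Omega^{q-i}(X).
\]
\end{corollary}

\begin{proof}
Let $M^c$ be the quotient of $\overline S{}^c_q(X)$ by the cycles with $x=0$ or with some $y_h=1$.
The left-hand side $H$ is a module over the finite $p$-group $\W_m(\F_p)$ \cite[\S5.3]{KM}.
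So, as in Lemma \ref{lem:translate}, $H=H_i(M^{1/m})$.

For $j$ prime to $p$, let $F_j$ and $V_j$ be given by $x\mapsto x^j$ and its transpose, and put $e_j=j^{-1}V_jF_j$.
Then $F_j$ identifies $e_jM^{1/m}$ with $M^{j/m}$, and carries $e_{j\ell}$ to $e_\ell$.
For $j>m$ the complex $M^{j/m}$ is contracted by $x\mapsto sx$.
Since $e_je_{j'}=e_{{\rm lcm}(j,j')}$, we get
\[
H\simeq\bigoplus_{j\leq m,\ p\nmid j}e_jH\Big/\sum_\ell e_{j\ell}H\simeq\bigoplus_{j\leq m,\ p\nmid j}H^{j/m}_{i,q}(X)\simeq\bigoplus_{j\leq m,\ p\nmid j}W_{n(j/m)}\Omega^{q-i}(X)
\]
by Lemma \ref{lem:normalize} (2) and Theorem \ref{thm:homology}.
The last sum is the $p$-typical decomposition of $\W_m\Omega^{q-i}(X)$ \cite[Corollary 1.2.6]{HM1}.
\end{proof}

\end{document}
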